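\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\backslash}
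\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mp}{\mathrm{Mp}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title[Fourier expansions of theta lifts to $\SO(3,n+1)$]
{On the Fourier expansions of theta lifts to $\SO(3,n+1)$: a short proof by Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kim and Yamauchi expressed the Fourier coefficients of the theta lift of a level one elliptic eigenform to $\SO(3,n+1)$ through Siegel series evaluated at the Satake parameters. We give a short proof which treats both parities of $n$ together. The theta integral unfolds into an Euler product, and Fourier inversion in one variable identifies each factor with a Jacquet integral. No Fourier--Jacobi expansion and no multiplicity one theorem is needed. For odd $n$ we also correct the quadratic character in the statement.
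\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Ikeda \cite{Ik} obtained the Fourier coefficients of a lift from those of an Eisenstein series by substituting Satake parameters into Siegel series. Kim and Yamauchi \cite{KY} recently showed that the same rule describes the theta lifts from elliptic eigenforms to $\SO(3,n+1)$, which are modular forms in the sense of Pollack \cite{Po}. In this paper, we derive their result directly from the theta integral.

Let $n\ge 3$ and let $A$ be a positive definite integral symmetric matrix of size $n-2$. We assume one of the following.
\begin{itemize}
\item $n\equiv 2 \bmod 8$, $A$ is even and $\det A=1$. In this case put $\delta=1$, $\kappa=2$.
\item $n\equiv 3 \bmod 8$ and $A=\diag(2/\delta,A')$ with $\det A'=1$, where either $\delta=2$, or $\delta=1$ and $A'$ is even. In this case put $\kappa=1$.
\end{itemize}
These are the hypotheses of \cite{KY}, except that we also allow $\delta=1$ for odd $n$. Let $V'(\Z)=\Z^{n+2}$ have the bilinear form $(\ ,\ )$ with matrix $\mathrm{antidiag}(1,1,-A,1,1)$, and put $q(x)=\frac12(x,x)$. Let $V$ consist of the triples $(a,x,c)$ with $x\in V'$, with $q(a,x,c)=ac+q(x)$. Put $G=\SO(V)=\SO(3,n+1)$ and $\rho=\frac n2+1$. The stabilizer of the line through $e=(1,0,0)$ is a parabolic subgroup $P=MN$ with $N\simeq V'$. Let $\A=\A_\f\times\R$ be the ring of adeles of $\Q$, and let $\psi$ be the character of $\Q\bs\A$ whose real component is $\be(x)=e^{2\pi ix}$.

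Let $l>n+1$ be even and put $r=l-\frac n2+1$. Let $k=r$ for even $n$ and $k=2r-1$ for odd $n$. Fix a normalized Hecke eigenform
$$f(z)=\sum_{m\ge1}a_f(m)m^{\frac{k-1}2}\be(mz)\in S_k(\SL_2(\Z)),\qquad a_f(p)=\alpha_p+\alpha_p^{-1},\quad |\alpha_p|=1 .$$
Either choice of $\alpha_p$ is allowed. For odd $n$, let $h(z)=\sum_D c(D)\be(Dz)$ be a corresponding eigenform with real coefficients in Kohnen's plus space of weight $r$. As $k/2$ is odd, only $D\equiv 0,3\bmod 4$ occur.

Let $\tau$ be the cuspidal representation of the metaplectic group $\Mp_2(\A)$ generated by $f(z)$ for even $n$, and by $h(z/4\delta)$ for odd $n$. In the first case it factors through $\SL_2(\A)$. In the second it is the Shimura--Waldspurger lift of $f$, for the additive character adapted to $q$. Let $\Theta$ be the space of theta lifts of $\tau$, restricted to $G(\A)$. Let $(\tau_l,\VV_l)$ be the $(2l+1)$-dimensional representation of the maximal compact subgroup $K_\infty\subset G(\R)$ recalled in Section \ref{pre}, and put
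$$\cM_f=\{F\in\Theta\otimes\VV_l \mid F(g\bk_\f\bk_\infty)=\tau_l(\bk_\infty)^{-1}F(g)\ \text{ for }\bk_\f\in G(\widehat\Z),\ \bk_\infty\in K_\infty\}.$$

For $\eta\in V'(\Q)$ with $q(\eta)>0$ and $\Phi\in\cS(V(\Q_p))$, the Siegel series is
$$J(\lambda,\eta,\Phi)=\int_{V'(\Q_p)}\int_{\Q_p^\times}\Phi(-tq(x),tx,t)\,|t|^{\lambda+\rho}\,\psi((\eta,x))\,d^\times t\,dx\qquad(\re\lambda>\rho).$$
It is a Jacquet integral for a non-degenerate character, and so extends to a rational function of $p^{-\lambda}$ with no pole in $\re\lambda>-\rho$ \cite{Ka}. For odd $n$ and $m\in\Q_{>0}$, let $-\fd_m$ and $\chi_m$ be the discriminant and the character of $\Q(\sqrt{-\delta m})$, and write $4\delta m=\fd_m\ff_m^2$ with $\ff_m\in\Q_{>0}$. Following \cite[Section 4.1]{KY2}, we put $X^\kappa=p^{-\lambda}$ and
$$\widetilde Q_{\eta,\Phi}(X)=\frac{J(\lambda,\eta,\Phi)}{\Delta_p(q(\eta);X)},\qquad
\Delta_p(m;X)=\begin{cases}X^{\ord_pm}(1-p^{-1}X^2)&\text{($n$ even)},\\[2pt]
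X^{\ord_p\ff_m}\dfrac{1-p^{-1}X^2}{1-\chi_m(p)p^{-1/2}X}&\text{($n$ odd)}.\end{cases}$$
Let $\Phi_p$ be the characteristic function of $V(\Z_p)$, and write $g\Phi(x)=\Phi(g^{-1}x)$. Let $\W_\eta$ be Pollack's function (\ref{defW}), and let $F_0$ denote the constant term of $F$ along $N$. The main results are as follows.

\begin{theorem}[$n$ even]\label{even}
Put $A_f(\eta)(g_\f)=q(\eta)^{\frac{k-1}2}\prod_p\widetilde Q_{\eta,g_p\Phi_p}(\alpha_p)$. The space $\cM_f$ is one-dimensional. Every non-zero $F\in\cM_f$ is a Hecke eigen, square integrable modular form of weight $l$ with respect to $G(\widehat\Z)$, and
\begin{equation}\label{main}
F(g)=F_0(g)+C\sum_{\substack{\eta\in V'(\Q)\\ q(\eta)>0}}A_f(\eta)(g_\f)\,\W_{2\pi\eta}(g_\infty),\qquad g=g_\f g_\infty\in G(\A),
\end{equation}
with a constant $C\ne0$.
\end{theorem}

\begin{theorem}[$n$ odd]\label{odd}
The same assertions hold with
$$A_f(\eta)(g_\f)=c(\fd_{q(\eta)})\,\ff_{q(\eta)}^{\frac{k-1}2}\prod_p\widetilde Q_{\eta,g_p\Phi_p}(\alpha_p).$$
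\end{theorem}

The form $F_\phi$ of \cite{KY} is attached to the unramified vector of minimal $K_\infty$-type in a component $\Pi_f\subset\Theta$. It is thus a non-zero element of $\cM_f$, and we obtain \cite[Theorems 1.1 and 1.3]{KY}, the latter with the following correction.

\begin{remark}\label{correction}
For odd $n$, the discriminant in \cite{KY} is that of $\Q(\sqrt{\pm q(\eta)})$, with a sign depending on the odd part of $q(\eta)$ modulo $4$. The field which occurs in the Siegel series of $V'$ is $\Q(\sqrt{-\delta q(\eta)})$; see Remark \ref{closed}. The change is necessary. For $q(\eta)=1$ the printed rule gives the factor $c(1)=0$, whereas Section \ref{nonvan} exhibits such an $\eta$ whose coefficient is a non-zero multiple of $c(4\delta)$. For $n=3$, $l=10$ and $c(3)=1$, one has $c(4)=-2$ and $c(8)=36$ \cite{EZ}. We also take the product over all $p$, as is needed for general $g_\f$.
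\end{remark}

The proof in \cite{KY}, written out for even $n$, follows the method of Ikeda and Yamana \cite{IY}. It uses the local theta correspondence, uniqueness of degenerate Whittaker functionals, Fourier--Jacobi coefficients along a second parabolic subgroup, and strong multiplicity one for $\SL_2$. For isotropic $\eta$ it appeals to Miyazaki and Saito \cite{MS}. They had computed the Fourier expansion of these lifts on the real group, in general signature, by combining Borcherds' method \cite{Bo} with Poincar\'e series and Gegenbauer polynomials. To pass from their expansion to (\ref{main}), one would still have to compare it with the Siegel series, which are computed at length in \cite{KY2}.

We use none of these results. Our proof has three steps.
\begin{enumerate}
\item The $\eta$-th coefficient of a theta lift is an integral of the $q(\eta)$-th Whittaker function of the elliptic form (Proposition \ref{unfold}).
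\item By the Hecke relations, that Whittaker function is a product of Jacquet integrals on $\Mp_2$ (Proposition \ref{whit}).
\item The integral in (1) takes Jacquet integrals on $\Mp_2$ to Jacquet integrals on $G$ (Proposition \ref{key}).
\end{enumerate}
The simplification comes from (3), which is Fourier inversion in one variable, at every place and for either parity. The other ingredients are classical. The unfolding in (1) is that of Piatetski-Shapiro \cite{PS}; see also \cite{Od,RS,Bo}. Step (2) rests on a count of square roots as in \cite{Za}, and is close to the adelic theory of the plus space in \cite{HI}. The map between principal series in (3) is of the kind used by Rallis \cite{Ra}. A related local transfer of periods for this dual pair is studied by Gan and Wan \cite{GW}.

Section \ref{pre} fixes notation. Sections \ref{Theta}, \ref{WF} and \ref{DWF} carry out the three steps, and Section \ref{proof} deduces the theorems.

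\section{Preliminaries}\label{pre}

We give volume $1$ to $\Z_p$, $\Z_p^\times$, $V'(\Z_p)$ and $\SL_2(\Z_p)$. The sign $\doteq$ means equality up to a non-zero constant factor.

\subsection{The lattice and the parabolic subgroup}\label{lattice}
Let $V_0=0$ for even $n$. For odd $n$ let $V_0(\Z)=\Z$ with the form $q_0(x)=-x^2/\delta$. By the classification of indefinite unimodular lattices \cite[Chapter V]{Se},
$$V'(\Z)\simeq L\oplus V_0(\Z),$$
where $L$ is the sum of two hyperbolic planes and copies of $-E_8$. In particular $L\otimes\Z_p$ is a sum of hyperbolic planes. The group $M$ consists of the elements $\diag(t,g',t^{-1})$ with $g'\in\SO(V')$, and $N$ consists of the maps
$$n(y):(a,x,c)\longmapsto(a-(x,y)-cq(y),\ x+cy,\ c),\qquad y\in V'.$$
The group $G(\Z_p)$ is transitive on isotropic lines. Indeed, a primitive isotropic vector has a unit among its hyperbolic coordinates. After permuting these and scaling, it becomes $(-q(y),y,1)=n(y)(0,0,1)$, and then $n(y)\in G(\Z_p)$.

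For a continuous function $F$ on $G(\Q)\bs G(\A)$, let $F_\eta(g)$ be the mean value of $F(n(y)g)\psi(-(\eta,y))$ over $V'(\Q)\bs V'(\A)$.

\begin{lemma}\label{const}
If $F_\eta=0$ for all $\eta\neq0$, then $F$ is right invariant under the identity component $G(\R)^0$.
\end{lemma}
\begin{proof}
The function $F$ is left invariant under $N(\R)$ and its $G(\Q)$-conjugates. These generate $G(\R)^0$, which is normal in $G(\A)$.
\end{proof}

\subsection{Degenerate principal series}
For $p\le\infty$, let $I_p(\lambda)$ be the space of smooth functions on the cone $\{x\in V(\Q_p)\mid x\ne0,\ q(x)=0\}$ with $\phi(tx)=|t|^{-\lambda-\rho}\phi(x)$. Sending $\phi$ to $g\mapsto\phi(g^{-1}e)$ identifies it with the normalized induced representation $\mathrm{Ind}_P^G|t|^\lambda$. The Jacquet integral
$$J_\eta(\phi)=\int_{V'(\Q_p)}\phi(-q(x),x,1)\,\psi((\eta,x))\,dx$$
converges absolutely for $\re\lambda>\rho$, since $\dim V'=2\rho$. A change of variables gives
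\begin{equation}\label{Jlaw}
J_\eta\big(n(y)\diag(t,g',t^{-1})\phi\big)=\psi((\eta,y))\,|t|^{\rho-\lambda}J_{tg'^{-1}\eta}(\phi).
\end{equation}
For $p<\infty$ and $\re\lambda>-\rho$, the $G(\Z_p)$-fixed vectors are the multiples of $\phi_p(x)=\int\Phi_p(tx)|t|^{\lambda+\rho}d^\times t$. By definition, $J(\lambda,\eta,g\Phi_p)=J_\eta(g\phi_p)$.

We fix $\lambda_p\in i\R$ with $p^{-\lambda_p}=\alpha_p^\kappa$, and put $\lambda_\infty=r-1$. Then $\lambda_\infty+\rho=l+1$ and $\lambda_\infty>\rho$.

\subsection{Modular forms of weight $l$}\label{MF}
Put $v_0=(-1,0,-1)\in V$, and $v_1=(1,0,\dots,0,1)$, $v_2=(0,1,0,\dots,0,1,0)\in V'$. Let $K_\infty\subset G(\R)$ be the stabilizer of their span. Write $x_+=x_0v_0+x_1v_1+x_2v_2$ for the orthogonal projection of $x\in V(\R)$ to this span, and $|x_+|^2=q(x_+)=x_0^2+x_1^2+x_2^2$. Put
$$\pr(x)=\frac{x_1-ix_2}{2i}\,\sx^2+x_0\,\sx\sy+\frac{x_1+ix_2}{2i}\,\sy^2 .$$
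The space $\VV_l$ consists of the forms of degree $2l$ in $\sx,\sy$, with $\tau_l(\bk)\pr(x)^l=\pr(\bk x)^l$. This is Pollack's convention \cite[Section 2]{Po}; the sign of $v_0$ accounts for his opposite sign in $n(y)$. Pollack's section is
$$\phi_\infty(x)=\pr(x)^l\,|x_+|^{-2l-1}\in I_\infty(\lambda_\infty)\otimes\VV_l .$$
Up to a scalar it is the only section with $\phi(\bk x)=\tau_l(\bk)\phi(x)$. For such a section is determined by $\phi(e)$, which is fixed by the rotations of $\langle v_1,v_2\rangle$ and hence lies in $\C\sx^l\sy^l$.

For $\zeta\in\C^\times$ put $B_v(\zeta)=(|\zeta|/\zeta)^vK_v(|\zeta|)$, where $K_v$ is the Bessel function. For $q(\eta)>0$ and $g=n(y)\diag(t,g',t^{-1})\bk\in G(\R)$, Pollack's function is
\begin{equation}\label{defW}
\W_\eta(g)=e^{i(\eta,y)}|t|^{l+1}\tau_l(\bk)^{-1}\sum_{v=-l}^lB_v\big(it(\eta,g'(iv_1-v_2))\big)\frac{\sx^{l+v}\sy^{l-v}}{(l+v)!\,(l-v)!}.
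\end{equation}

As in \cite{KY}, a $\VV_l$-valued automorphic form is a \emph{modular form of weight $l$} if it is $K_\infty$-equivariant, is killed by Pollack's left invariant differential operator $D_l$, and generates an irreducible constituent of $I_\infty(\lambda_\infty)$. To check the last two conditions, and only for this, we quote two facts about $\phi_\infty$.
\begin{itemize}
\item[(a)] $D_l\phi_\infty=0$ \cite[Lemma 3.2.6]{Po}.
\item[(b)] The components of $\phi_\infty$ generate an irreducible $(\mathfrak g,K_\infty)$-submodule of $I_\infty(\lambda_\infty)$ (\cite[Sections 2, 3]{HT}; see also \cite[Proposition 2.1]{MS}).
\end{itemize}
Fact (b) is stated there for $\mathrm O(3,n+1)$. It holds for $G(\R)$ because the $\mathrm O(3)\times\mathrm O(n+1)$-types remain irreducible and inequivalent on $\SO(3)\times\SO(n+1)$.

\section{Theta lifts to $G$}\label{Theta}

Put $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $U=\{u(b)\}$, viewed also in $\Mp_2$. Let $\tilde a$ denote a lift of $\diag(a,a^{-1})$, and fix at each place a lift $w$ of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The Weil representation $\omega$ on $\cS(V(\Q_p))$ commutes with $G(\Q_p)$ and is given by
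\begin{equation}\label{weil}
\begin{gathered}
\omega(u(b))\varphi(x)=\psi(bq(x))\varphi(x),\qquad \omega(\tilde a)\varphi(x)=\ve_p(\tilde a)|a|^{\rho+1}\varphi(ax),\\
\omega(w)\varphi(x)=\gamma_p\int_{V(\Q_p)}\varphi(y)\psi((x,y))\,dy .
\end{gathered}
\end{equation}
Here $\gamma_p\ne0$, and we may take $\gamma_p=1$ for odd $p$. The $\ve_p$ are unitary characters whose product is trivial on the diagonal matrices of $\SL_2(\Q)$. Let $\omega'$ and $\omega_0$ be the Weil representations of $V'$ and $V_0$. Since a hyperbolic plane has trivial character, they have the same $\ve_p$ for $p<\infty$.

Put $\hat\varphi(x;c,d)=\int\varphi(a,x,c)\psi(ad)\,da$. One checks on the generators (\ref{weil}) that
\begin{equation}\label{mixed}
\widehat{\omega(\sigma)\varphi}(\,\cdot\,;c,d)=\omega'(\sigma)\,\hat\varphi(\,\cdot\,;(c,d)\sigma),\qquad\sigma\in\Mp_2 .
\end{equation}
The functional
$$\Lambda_\eta(\varphi)=\hat\varphi(\eta;0,-1)=\int\varphi(a,\eta,0)\psi(-a)\,da$$
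satisfies
\begin{equation}\label{Llaw}
\begin{aligned}
\Lambda_\eta(\omega(u(b))\,n(y)\varphi)&=\psi(bq(\eta)+(\eta,y))\,\Lambda_\eta(\varphi),\\
\Lambda_\eta(\omega(\tilde a)\varphi)&=\ve_p(\tilde a)|a|^\rho\,\hat\varphi(a\eta;0,-a^{-1}).
\end{aligned}
\end{equation}
Let $\eta\ne0$ and write $\sigma=u(b)\tilde a\bk$ by the Iwasawa decomposition. By (\ref{Llaw}), $\Lambda_\eta(\omega(\sigma)\varphi)$ has compact support modulo $U$ if $p<\infty$. If $p=\infty$, it decreases rapidly as $|a|\to0$ and as $|a|\to\infty$.

We use the same notation over $\A$. For a cusp form $\bh\in\tau$ and $\varphi\in\cS(V(\A))$, put
\begin{gather*}
\theta(\varphi,\bh)(g)=\int_{\SL_2(\Q)\bs\SL_2(\A)}\ \sum_{x\in V(\Q)}\omega(\sigma)\varphi(g^{-1}x)\ \overline{\bh(\sigma)}\,d\sigma,\\
\bW_m(\sigma;\bh)=\int_{\Q\bs\A}\overline{\bh(u(b)\sigma)}\,\psi(mb)\,db .
\end{gather*}
The functions $\theta(\varphi,\bh)$ span $\Theta$.

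\begin{prop}\label{unfold}
For $0\neq\eta\in V'(\Q)$,
$$\theta(\varphi,\bh)_\eta(g)=\int_{U(\A)\bs\SL_2(\A)}\Lambda_\eta(\omega(\sigma)g\varphi)\,\bW_{q(\eta)}(\sigma;\bh)\,d\sigma .$$
\end{prop}
\begin{proof}
Apply Poisson summation in the coordinate $a$. The non-zero $(c,d)\in\Q^2$ form one $\SL_2(\Q)$-orbit, and $(0,-1)$ has stabilizer $U(\Q)$. Summation over $V'(\Q)$ is invariant under $\omega'(\SL_2(\Q))$. So by (\ref{mixed}) the theta kernel equals
$$\sum_{x\in V'(\Q)}\widehat{\omega(\sigma)g\varphi}(x;0,0)+\sum_{\sigma'\in U(\Q)\bs\SL_2(\Q)}\ \sum_{x\in V'(\Q)}\Lambda_x(\omega(\sigma'\sigma)g\varphi).$$
The first sum is left $N(\A)$-invariant in $g$. By (\ref{Llaw}), the $\eta$-th coefficient of the second consists of the terms with $x=\eta$. Now unfold the sum over $\sigma'$ and integrate over $U(\Q)\bs U(\A)$. This is allowed by the decay noted above, since $\bh$ is bounded.
\end{proof}

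\section{Whittaker functions of the elliptic form}\label{WF}

\subsection{Classical facts}
For even $n$ let the index $j$ be $0$, and put $h_0=f$. For odd $n$ let $j\in\{0,1\}$, and put
$$h_j(z)=\sum_{D\equiv-j\bmod4}c(D)\,\be(Dz/4\delta).$$
In both cases write $h_j(z)=\sum_mc_j(m)\be(mz)$, where $m>0$ and $\delta m+\frac j4\in\Z$. For $\sigma\in\Mp_2(\R)$ with bottom row $(c,d)$, let $\xi_\infty(\sigma)$ be the complex conjugate of $(ci+d)^{-r}$. Let $\bh_j$ be the automorphic form on $\Mp_2(\A)$ with $\bh_j(\sigma)=\overline{\xi_\infty(\sigma)}\,h_j(\sigma i)$ on $\Mp_2(\R)$.

Let $\one_j=\otimes_p\one_{j,p}$ be the characteristic function of $\frac j2+V_0(\widehat\Z)$. Let $\cK\subset\Mp_2(\A_\f)$ be the inverse image of $\diag(\delta,1)\SL_2(\widehat\Z)\diag(\delta,1)^{-1}$, with local components $\cK_p$. The span of the $\one_j$ is an irreducible $\cK$-module under $\omega_0$. We use two classical facts.

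\smallskip
\noindent(H1) \emph{The linear map $\one_j\mapsto\bh_j$ is $\cK$-equivariant.}

For even $n$ this says that $f$ has level one. For odd $n$ it says that $(h_0,h_1)$ has the same multiplier system as the pair of theta series $\sum_{x\in j/2+\Z}\be(q_0(x)\bar z)$; see \cite[Theorems 5.1, 5.4]{EZ}. The case $\delta=2$ arises from $\delta=1$ by $z\mapsto z/2$.

\smallskip
\noindent(H2) \emph{If $m>0$ and $\delta m+\frac j4\in\Z$, then $c_j(m)=\beta(m)\prod_pE_p(m;\alpha_p)$.}

Here, with $R_s=(X^{s+1}-X^{-s-1})/(X-X^{-1})$, we put
$$\begin{array}{llll}
\beta(m)=m^{\frac{k-1}2},& E_p(m;X)=R_s,& s=\ord_pm&\text{($n$ even)},\\[3pt]
\beta(m)=c(\fd_m)\ff_m^{\frac{k-1}2},& E_p(m;X)=R_s-\chi_m(p)p^{-\frac12}R_{s-1},& s=\ord_p\ff_m&\text{($n$ odd)}.
\end{array}$$
These are the Hecke relations for $f$ and for $h$ \cite{Ko,KZ}.

\smallskip
By (H1), $\bh_0$ is non-zero and generates $\tau$. Translations and derivatives can be moved from $\bh_0$ to $\varphi$ in the theta integral. Hence every element of $\Theta$ has the form $\theta(\varphi,\bh_0)$.

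\subsection{Jacquet integrals on $\Mp_2$}
For $\sigma\in\Mp_2(\Q_p)$ with bottom row $(c,d)$, put
$$\xi_{j,p}(\sigma)=\overline{\omega_0(\sigma)\one_{j,p}(0)}\ \max(|c|,|d/\delta|)^{-\lambda-\kappa/2}.$$
The last factor is right $\cK_p$-invariant. Hence, under right translation by $\cK_p$, the $\xi_{j,p}$ transform by the complex conjugates of the matrices acting on the $\one_{j,p}$. Each $\xi=\xi_{j,p}$ satisfies
\begin{equation}\label{xilaw}
\xi(u(b)\tilde a\sigma)=\overline{\ve_p(\tilde a)}\,|a|^{\lambda+1}\xi(\sigma).
\end{equation}
So does $\xi_\infty$, with $\lambda=\lambda_\infty$, because $r$ is congruent modulo $2$ to half the signature $2-n$ of $V$. The integral
$$W_m(\sigma;\xi)=\int_{\Q_p}\xi(w^{-1}u(b)\sigma)\,\psi(mb)\,db$$
converges absolutely for $\re\lambda>0$. Since $\ve_p(w^{-1}\tilde aw)=\ve_p(\tilde a)$ by (\ref{weil}), we have
\begin{equation}\label{Wlaw}
W_m(u(b)\tilde a\sigma;\xi)=\psi(-mb)\,\overline{\ve_p(\tilde a)}\,|a|^{1-\lambda}\,W_{a^2m}(\sigma;\xi).
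\end{equation}
At the real place, the formula $\int_\R(z+b)^{-r}\be(-mb)\,db\doteq m^{r-1}\be(mz)$ gives
\begin{equation}\label{Winf}
W_m(\sigma;\xi_\infty)\doteq m^{\lambda_\infty}\,\xi_\infty(\sigma)\,\overline{\be(m\,\sigma i)}\qquad(m>0).
\end{equation}

\begin{lemma}\label{density}
Let $m\in\Q_{>0}$ and $X^\kappa=p^{-\lambda}$. If $\delta m+\frac j4\in\Z_p$, then
$$W_m(1;\xi_{j,p})=\gamma_p'\,\Delta_p(m;X)\,E_p(m;X),$$
and otherwise $W_m(1;\xi_{j,p})=0$. The constant $\gamma'_p\ne0$ is independent of $m,j,\lambda$, and is $1$ if $n$ is even or $p$ is odd.
\end{lemma}
\begin{proof}
Put $Y=p^{-\lambda-\kappa/2}$. Up to a constant, $\xi_{j,p}(w^{-1}u(\delta b))$ is the product of $\int_{V_0(\Q_p)}\one_{j,p}(x)\psi(bx^2)\,dx$ and
$$\max(1,|b|)^{-\lambda-\kappa/2}=(1-Y)\sum_{\nu\ge0,\ |b|\le p^\nu}Y^\nu .$$
(For even $n$, $V_0$ is a point of mass one.) Integrating against $\psi(\delta mb)$ gives $W_m(1;\xi_{j,p})=\gamma_p'(1-Y)S$, where
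$$S=\sum_{\nu\ge0}Y^\nu p^\nu\vol\{x\in\tfrac j2+V_0(\Z_p)\mid x^2+\delta m\in p^\nu\Z_p\}.$$
This vanishes unless $\delta m+\frac j4\in\Z_p$, which we now assume. Then $s\geq0$ in (H2). For even $n$ we have $pY=X^2$, so $S=1+X^2+\dots+X^{2s}=X^sR_s$, as required.

For odd $n$, put $D=4\delta m$. The coefficient of $Y^\nu$ in $S=S_D$ is the number of $y\in\Z_p/2p^\nu\Z_p$ with $y^2\equiv-D\bmod 4p^\nu\Z_p$. If $s=0$ and $\nu\ge1$, this number is $1+\chi_m(p)$, except that it is $0$ when $\chi_m(p)=0$ and $\nu\ge2$. If $D$ is replaced by $p^2D$, every solution with $\nu\ge1$ is divisible by $p$. Hence
$$S_D=\frac{1+Y}{1-\chi_m(p)Y}\quad\text{if }s=0,\qquad\qquad S_{p^2D}=1+Y+pY^2S_D .$$
As $Y=p^{-1/2}X$, induction on $s$ gives $S_D=\frac{1+Y}{1-\chi_m(p)Y}X^sE_p(m;X)$.
\end{proof}

By (\ref{Wlaw}) and the Iwasawa decomposition, each $W_m(\sigma;\xi_{j,p})$ is therefore a Laurent polynomial in $p^{-\lambda}$. In global formulas we evaluate it at $\lambda=\lambda_p$.

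\begin{prop}\label{whit}
For $m\le0$ we have $\bW_m(\sigma;\bh_j)=0$. For $m\in\Q_{>0}$,
$$\bW_m(\sigma;\bh_j)\doteq\beta(m)\,\frac{W_m(\sigma_\infty;\xi_\infty)}{m^{\lambda_\infty}}\prod_{p<\infty}\frac{W_m(\sigma_p;\xi_{j,p})}{\Delta_p(m;\alpha_p)},$$
with a constant independent of $m$, $j$ and $\sigma\in\Mp_2(\A)$.
\end{prop}
\begin{proof}
Read the right side as $0$ for $m\le0$. On $\Mp_2(\R)$ the left side is $c_j(m)\xi_\infty(\sigma)\overline{\be(m\,\sigma i)}$, so the formula holds there by (H2), (\ref{Winf}) and Lemma \ref{density}.

Both sides transform alike under $U(\A)$ on the left, and by (H1) under $\cK$ on the right. For $t\in\Q_{>0}$, replacing $\sigma$ by $\diag(t,t^{-1})\sigma$ has the same effect on either side as replacing $m$ by $t^2m$. On the left this is automorphy. On the right it follows from (\ref{Wlaw}), the product formula, and
$$\beta(t^2m)=t^{\lambda_\infty}\beta(m),\qquad\Delta_p(t^2m;\alpha_p)=|t|_p^{\lambda_p}\Delta_p(m;\alpha_p).$$
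The sets $U(\A)\diag(t,t^{-1})\,\Mp_2(\R)\,\cK$ cover $\Mp_2(\A)$, which proves the claim.
\end{proof}

\section{Degenerate Whittaker functions}\label{DWF}

\subsection{The local identity}
Fix $p\le\infty$, and let $\xi$ be $\xi_{0,p}$ or $\xi_\infty$. For $\varphi\in\cS(V(\Q_p))$, isotropic $x\ne0$, and $\eta\in V'(\Q_p)$ with $q(\eta)\neq0$, put
\begin{align*}
T\varphi(x)&=\int_{U\bs\SL_2(\Q_p)}\omega(\sigma)\varphi(x)\,\xi(\sigma)\,d\sigma,\\
Z_\eta(\varphi)&=\int_{U\bs\SL_2(\Q_p)}\Lambda_\eta(\omega(\sigma)\varphi)\,W_{q(\eta)}(\sigma;\xi)\,d\sigma .
\end{align*}
Here $d\sigma=|a|^{-2}d^\times a\,d\bk$, with $\bk$ in $\SL_2(\Z_p)$ or $\SO(2)$. By (\ref{weil}) and (\ref{xilaw}),
\begin{equation}\label{T}
T\varphi(x)=\int\!\!\int\omega(\bk)\varphi(ax)\,\xi(\bk)\,|a|^{\lambda+\rho}\,d^\times a\,d\bk .
\end{equation}
So for $\re\lambda>-\rho$ the integral converges absolutely, is holomorphic in $\lambda$, and defines a $G(\Q_p)$-equivariant map $T:\cS(V(\Q_p))\to I_p(\lambda)$.

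\begin{prop}\label{key}
If $\re\lambda>\rho$, then $Z_\eta(\varphi)=\gamma_p\,J_\eta(T\varphi)$.
\end{prop}
\begin{proof}
Insert the definition of $W_{q(\eta)}$, use (\ref{Llaw}), and replace $\sigma$ by $w\sigma$:
\begin{align*}
Z_\eta(\varphi)&=\int_{\SL_2(\Q_p)}\Lambda_\eta(\omega(\sigma)\varphi)\,\xi(w^{-1}\sigma)\,d\sigma\\
&=\int_{U\bs\SL_2(\Q_p)}\xi(\sigma)\int_{\Q_p}\Lambda_\eta(\omega(wu(b)\sigma)\varphi)\,db\,d\sigma .
\end{align*}
These integrals converge absolutely, by the decay of $\Lambda_\eta$ and the bound $\int|\xi(w^{-1}u(b)\tilde a\bk)|\,db=O(|a|^{1-\re\lambda})$. Put $\varphi'=\omega(\sigma)\varphi$. Since $(0,-1)w=(1,0)$, formula (\ref{mixed}) gives
$$\Lambda_\eta(\omega(wu(b))\varphi')=\gamma_p\int\!\!\int\varphi'(a,x,1)\,\psi\big(b(a+q(x))+(\eta,x)\big)\,da\,dx .$$
As a function of $b$, this is the Fourier transform of the Schwartz function
$$a\longmapsto\gamma_p\int_{V'(\Q_p)}\varphi'(a-q(x),x,1)\,\psi((\eta,x))\,dx .$$
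By Fourier inversion, its integral over $b$ is the value at $a=0$. Thus
$$Z_\eta(\varphi)=\gamma_p\int_{U\bs\SL_2(\Q_p)}\xi(\sigma)\int_{V'(\Q_p)}\omega(\sigma)\varphi(-q(x),x,1)\,\psi((\eta,x))\,dx\,d\sigma .$$
By (\ref{T}), the integral over $\sigma$ of the absolute value is $O(\max(1,\|x\|)^{-\re\lambda-\rho})$, which is integrable in $x$. Interchanging the integrals gives the claim.
\end{proof}

\subsection{The archimedean case}
The following formula is due to Pollack \cite[Section 4]{Po}. Proposition \ref{key} reduces it to an integral in one variable, so we include a proof. Put $\Phi_\infty(x)=\pr(x)^l\,e^{-4\pi|x_+|^2+2\pi q(x)}$.

\begin{prop}\label{arch}
We have $T\Phi_\infty\doteq\phi_\infty$. For $\eta\in V'(\R)$ with $q(\eta)>0$ and $g\in G(\R)$,
$$J_\eta(g\phi_\infty)\doteq q(\eta)^{\lambda_\infty}\,\W_{2\pi\eta}(g),$$
with a constant independent of $\eta$ and $g$.
\end{prop}
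\begin{proof}
The squares of the coefficients of $x_0,x_1,x_2$ in $\pr(x)$ add up to zero. Hence $\pr(x)^l$ is harmonic, and Maxwell's formula holds:
\begin{equation}\label{maxwell}
\pr(x)^l|x_+|^{-2l-1}\doteq\pr(\partial)^l\,|x_+|^{-1},
\end{equation}
where $\pr(\partial)$ arises from $\pr(x)$ by replacing each $x_\nu$ by $\partial/\partial x_\nu$. As a harmonic polynomial in $x_+$ times the Gaussian, $\Phi_\infty$ has weight $l+\frac32-\frac{n+1}2=r$ under the cover of $\SO(2)$. Since $\xi_\infty$ has weight $-r$, only the integrals over $a>0$ remain in $T\Phi_\infty$ and $Z_\eta(\Phi_\infty)$. By (\ref{T}),
$$T\Phi_\infty(x)\doteq\pr(x)^l\int_0^\infty a^{2l+1}e^{-4\pi a^2|x_+|^2}d^\times a\doteq\phi_\infty(x).$$
The same integral over $a$ occurs in $Z_\eta(\Phi_\infty)$, at the points $x=(b,\eta,0)$. This follows from (\ref{Winf}), since $q(x)=q(\eta)$ and $(\rho+1)+l+r-2=2l+1$. At these points $x_0=-b/2$, while $x_1,x_2$ are the coordinates of $\eta_+\ne0$. So Proposition \ref{key} and (\ref{maxwell}) give
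$$J_\eta(\phi_\infty)\doteq Z_\eta(\Phi_\infty)\doteq q(\eta)^{\lambda_\infty}\int_\R\big(\pr(\partial)^l|x_+|^{-1}\big)\,e^{4\pi ix_0}\,dx_0 .$$

Put $\zeta=i(2\pi\eta,iv_1-v_2)=-4\pi(x_1+ix_2)$. Then $\int_\R|x_+|^{-1}e^{4\pi ix_0}dx_0=2B_0(\zeta)$ as an improper integral. The Bessel recurrences say that $-2\partial_\zeta$ acts as the shift $\mathsf S:B_v\mapsto B_{v+1}$, and $-2\partial_{\bar\zeta}$ as $\mathsf S^{-1}$. Integration by parts replaces $\partial/\partial x_0$ by $-4\pi i$. Thus $\pr(\partial)$ acts as $-2\pi i(\sx^2\mathsf S+2\sx\sy+\sy^2\mathsf S^{-1})$, and the last displayed integral is a non-zero constant times
$$\mathsf S^{-l}(\sx\mathsf S+\sy)^{2l}B_0=\sum_{v=-l}^l\binom{2l}{l+v}B_v(\zeta)\,\sx^{l+v}\sy^{l-v}=(2l)!\,\W_{2\pi\eta}(1).$$
This proves the formula for $g=1$. The general case follows from (\ref{Jlaw}) and (\ref{defW}).
\end{proof}

\section{Proofs of the main theorems}\label{proof}

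We prove Theorems \ref{even} and \ref{odd} together. In both,
$$A_f(\eta)(g_\f)=\beta(q(\eta))\prod_p\widetilde Q_{\eta,g_p\Phi_p}(\alpha_p).$$

\subsection{The Fourier expansion}
Let $F\in\cM_f$, and write $F=\theta(\varphi,\bh_0)$ with $\varphi\in\cS(V(\A))\otimes\VV_l$. After averaging over $G(\widehat\Z)\times K_\infty$, the function $\varphi$ is a finite sum of products $\otimes_{p\le\infty}\varphi_p$, in which $\varphi_p$ is $G(\Z_p)$-invariant for $p<\infty$ and $\varphi_\infty(\bk x)=\tau_l(\bk)\varphi_\infty(x)$. It suffices to treat one product.

Let $\eta\neq0$ and $m=q(\eta)$. By Propositions \ref{unfold} and \ref{whit}, $F_\eta=0$ if $m\le0$, and otherwise
\begin{equation}\label{euler}
F_\eta(g)\doteq\beta(m)\,\frac{Z_\eta(g_\infty\varphi_\infty)}{m^{\lambda_\infty}}\prod_{p<\infty}\frac{Z_\eta(g_p\varphi_p)}{\Delta_p(m;\alpha_p)} .
\end{equation}
For almost all $p$ the normalized local integrand is the characteristic function of $U\,\SL_2(\Z_p)$, so the factor is $1$.

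Since $T$ is equivariant, $T\varphi_p=C_p\phi_p$ with a scalar $C_p$, for every $p\le\infty$. For $p<\infty$, $C_p=(1-p^{-\lambda-\rho})T\varphi_p(e)$ is holomorphic in $\re\lambda>-\rho$, and $C_p=1$ for almost all $p$. Proposition \ref{key} gives
\begin{equation}\label{ZJ}
Z_\eta(g_p\varphi_p)=\gamma_pC_p\,J(\lambda,\eta,g_p\Phi_p)
\end{equation}
for $\re\lambda>\rho$. The left side is a finite linear combination of values of $W_m$, hence entire in $\lambda$. So (\ref{ZJ}) holds at $\lambda=\lambda_p$, and the factor at $p$ in (\ref{euler}) is $\gamma_pC_p\widetilde Q_{\eta,g_p\Phi_p}(\alpha_p)$. By Propositions \ref{key} and \ref{arch}, the factor at $\infty$ is a constant times $\W_{2\pi\eta}(g_\infty)$.

This proves (\ref{main}) with some $C\in\C$. If $C=0$, then $F=0$ by Lemma \ref{const}, because $\VV_l$ has no non-zero $\SO(3)$-fixed vector. Hence $\dim\cM_f\le1$, and $C\neq0$ when $F\ne0$.

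\subsection{Non-vanishing}\label{nonvan}
From now on let $\Phi=\otimes_{p\le\infty}\Phi_p$ and $F=\theta(\Phi,\bh_0)\in\cM_f$. Given an integer $m\ge1$, choose a primitive $\eta\in L$ with $q(\eta)=m$. The function $\Phi_p$ is the product of $\one_{0,p}$ and an $\SL_2(\Z_p)$-invariant function of the hyperbolic coordinates. By (\ref{Llaw}), only units $a$ contribute to $Z_\eta(\Phi_p)$, and
\begin{equation}\label{prim}
Z_\eta(\Phi_p)=\int_{\SL_2(\Z_p)}\omega_0(\bk)\one_{0,p}(0)\,W_m(\bk;\xi_{0,p})\,d\bk .
\end{equation}
If $p\nmid\delta$, then $\bk\in\cK_p$ and the integrand is $|\omega_0(\bk)\one_{0,p}(0)|^2\,W_m(1;\xi_{0,p})$. (For odd $n$ and $p=2$ this uses $W_m(1;\xi_{1,2})=0$.) So for $\delta=1$, formula (\ref{euler}), Lemma \ref{density} and (H2) give $F_\eta(g_\infty)\doteq c_0(m)\W_{2\pi\eta}(g_\infty)$. As $h_0\ne0$, we get $F\neq0$.

Let $p=\delta=2$. The function $\one_{0,2}$ is an eigenvector of $w$, of $u(2\Z_2)$ and of the diagonal units. It is therefore an eigenvector of the principal congruence subgroup of level $2$, whose inverse image lies in $\cK_2$. So the integrand in (\ref{prim}) is right invariant under that subgroup. It is also left $u(\Z_2)$-invariant, and thus depends only on the bottom row of $\bk$ modulo $2$. The three classes are represented by $1$, $w$ and $wu(1)$. The last contributes nothing, since $\int_{\Z_2}\psi(-x^2/2)\,dx=0$.

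Write $w=\tilde aw'$ with $a=\frac12$ and $w'\in\cK_2$. Up to a factor of modulus one, $\omega_0(w')\one_{0,2}$ is $2^{-1/2}(\one_{0,2}+\one_{1,2})$. So (\ref{Wlaw}) gives
$$3Z_\eta(\Phi_2)=W_m(1;\xi_{0,2})+\vartheta\sqrt2\,\sum_jW_{m/4}(1;\xi_{j,2}),\qquad|\vartheta|=1.$$
Since $\beta(m)=2^{(k-1)/2}\beta(m/4)$, we obtain as before
$$F_\eta(g_\infty)\doteq\big(c(8m)+\vartheta'\,2^{k/2}c(2m)\big)\W_{2\pi\eta}(g_\infty),\qquad|\vartheta'|=1.$$
If $F=0$, then $|c(4^\nu D)|=2^{\nu k/2}|c(D)|$ for all even $D$ and all $\nu\geq 1$. But $c(4^\nu D)=O(\nu\,2^{\nu(k-1)/2})$ by (H2). This forces $h_0=0$, a contradiction. Hence $\cM_f=\C F\ne0$ in all cases.

\subsection{Square integrability}
The argument is that of Weil's convergence criterion \cite{We}. On a Siegel set $\{u(b)\tilde a\bk\mid a\in\R,\ a\ge\frac12\}$ of $\Mp_2(\A)$ we have $\|\omega(\sigma)\Phi(x)\|\ll a^{\rho+1}\Psi(x)$, where $\Psi$ is a Gaussian times the characteristic function of a lattice. As $\bh_0$ decreases rapidly,
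$$\|F(g)\|\ll\sum_{x\in V(\Q)}\Psi(g^{-1}x).$$
By reduction theory we may take $g\in\diag(t_1,t_2,t_3,1_{n-2},t_3^{-1},t_2^{-1},t_1^{-1})\,\Omega$, where $\Omega$ is compact and the real numbers $s_1=t_1/t_2$, $s_2=t_2/t_3$, $s_3=t_3$ are bounded below by a positive constant. There the sum is $O(t_1t_2t_3)$, so $F$ has moderate growth. The invariant measure has density $t_1^{-n-2}t_2^{-n}t_3^{2-n}$, and
$$(t_1t_2t_3)^2\,t_1^{-n-2}t_2^{-n}t_3^{2-n}=s_1^{-n}s_2^{2-2n}s_3^{6-3n}.$$
All three exponents are negative because $n\ge3$. Hence $F$ is square integrable.

\subsection{Hecke operators and the weight}
The Hecke operators for $G(\widehat\Z)$ and the Casimir operator preserve the line $\cM_f$, so $F$ is an eigenfunction of each. The eigenvalues can be read off from a non-zero $F_\eta$. At $p$ they are those of $\phi_p\in I_p(\lambda_p)$, as in \cite{KY}. The Casimir eigenvalue is that of $I_\infty(\lambda_\infty)$, which is a non-zero multiple of $\lambda_\infty^2-\rho^2\neq0$.

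Let $\phi^{(v)}$ and $F^{(v)}$ be the components of $\phi_\infty$ and $F$. Suppose that $\sum_v\mathcal X_v\phi^{(v)}=0$, with $\mathcal X_v$ in the enveloping algebra of $\mathfrak g$. For $\eta\ne0$, the coefficient $F_\eta(g)$ is a function of $g_\f$ times $J_\eta(g_\infty\phi_\infty)$. So all non-constant coefficients of $\sum_v\mathcal X_vF^{(v)}$ vanish. By Lemma \ref{const} this function is killed by the Casimir operator, and is therefore zero.

Thus $\phi^{(v)}\mapsto F^{(v)}$ extends to a non-zero map of $(\mathfrak g,K_\infty)$-modules. By (a) and (b) of Section \ref{MF}, $D_lF=0$ and $F$ generates the same irreducible module as $\phi_\infty$. So $F$ is a modular form of weight $l$. This completes the proof of both theorems. \qed

\begin{remark}\label{closed}
The local identity also evaluates the Siegel series. Suppose that $n$ is even or $p$ is odd. Then $\Phi_p$ and $\xi_{0,p}$ are $\SL_2(\Z_p)$-invariant, and only the values $|a|=p^\nu$ with $\nu\ge0$ and $\eta\in p^\nu V'(\Z_p)$ contribute to $Z_\eta(\Phi_p)$. By (\ref{Llaw}), (\ref{Wlaw}), (\ref{ZJ}) and Lemma \ref{density},
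$$\widetilde Q_{\eta,\Phi_p}(X)=\sum_{\nu\ge0,\ \eta\in p^\nu V'(\Z_p)}p^{\nu n/2}\,E_p(p^{-2\nu}q(\eta);X).$$
This is visibly invariant under $X\mapsto X^{-1}$ (compare \cite[Section 4.1]{KY2}).
\end{remark}

\end{document}
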